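\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsubsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\para}[1][]{\par\medskip\refstepcounter{subsubsection}\noindent\textbf{\thesubsubsection.\ #1}\ }
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}
\newcommand{\AAA}{\mathbb A}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}
\newcommand{\oc}{\mathcal O}\newcommand{\nc}{\mathcal N}
\newcommand{\ec}{\mathcal E}\newcommand{\xc}{\mathcal X}
\newcommand{\Sc}{\mathcal S}\newcommand{\vc}{\mathcal V}
\newcommand{\sgo}{\mathfrak s}\newcommand{\ago}{\mathfrak a}
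\newcommand{\of}{\mathfrak o}\newcommand{\eps}{\varepsilon}
\newcommand{\back}{\backslash}

\title{The unipotent contribution of the Guo-Jacquet trace formula\\ for arbitrary test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the unipotent contribution of the Guo-Jacquet trace formula attached to any central simple algebra containing a quadratic field, with no condition on the test function. Each nilpotent orbit contributes a finite combination of weighted orbital integrals, and we give a closed formula for the global coefficients in terms of Dedekind zeta functions. We deduce the behaviour of each term under all dilations. The proof, which also covers the adjoint action of $GL_n(D)$, rests on a truncation along the canonical subspaces of a nilpotent endomorphism.
\end{abstract}
\tableofcontents

\section{Introduction}

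\subsection{The statement}

\para Let $E/F$ be a quadratic extension of number fields, embedded in a central simple $F$-algebra $A$. The centralizer of $E$ in $G=A^\times$ is a group $H=GL_n(D)$, where $D$ is a division algebra with centre $E$. It acts on the symmetric space $\xc=G/H$, viewed as a subvariety of $G$, and on the tangent space $\sgo$ at the identity. Let $\nc\subset\sgo$ be the nilpotent cone and $\AAA$ the ad\`eles of $F$.

The Guo-Jacquet trace formula is designed to study the $H$-periods of automorphic forms on $G$ (see \cite{Guo}). For $\Phi\in C_c^\infty(\xc(\AAA))$, its unipotent contribution is formally
\begin{equation}\label{eq:unip}
\int_{H(F)\back H(\AAA)^1}\ \sum_{X\in\nc(F)}\Phi(h^{-1}\exp(X)h)\,dh .
\end{equation}
This diverges in general. If we insert Arthur's truncation function $F^H(h,T)$, the integral becomes asymptotic to a polynomial in $T$. We denote its constant term by $J_{\rm unip}(\Phi)$.

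\para Chaudouard \cite{C19} studied \eqref{eq:unip} when $D=E$ and $\Phi$ is very cuspidal, in which case it converges. He expanded it according to nilpotent orbits. After shrinking the support of $\Phi$ by a small enough dilation, he wrote each term as $\lim s\,\theta(s)Z(s)$, where $Z$ is a zeta integral and $\theta$ is a truncated integral of an Eisenstein series. He also proved homogeneity in that range of dilations.

For general $A$ and general test functions, Li \cite{Li} established the coarse infinitesimal trace formula, in which the whole nilpotent cone gives a single term. Chaudouard and Li \cite{CL} recently reduced the geometric terms of the trace formula for the variety of involutions to nilpotent terms of infinitesimal formulas.

To our knowledge such nilpotent terms have not been computed in general, even for $GL_n$ acting on its Lie algebra. In that case Arthur's fine expansion \cite{A85} has undetermined coefficients. Explicit results are known for the orbits induced from a Levi subgroup whose blocks are all of the same size \cite{C15} or of pairwise distinct sizes \cite{C14}; see also \cite{WCZP} for $GL_4$. For any orbit, \cite{C16} gives a limit formula involving $\theta$, for ``almost invariant'' functions with small support.

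\para\label{S:coef} An orbit $\oc\in\nc(F)/H(F)$ is determined by its \emph{columns} $n_1\geq\dots\geq n_r\geq1$, where $n_i=\dim_D\ker X^i-\dim_D\ker X^{i-1}$ for $X\in\oc$. Put $R=\{1,\dots,r\}$ and $L=\prod_iGL_{n_i}(D)$. Let $W$ be the group of permutations of $R$ that preserve $i\mapsto n_i$.

Write $\dim_ED=e^2$. For a finite set $S$ of places of $F$ containing the archimedean ones, put
\[
\zeta_D^S(x)=\prod_{i=0}^{e-1}\zeta_E^S(ex-i),\qquad
\xi_0(x)=\frac{x\,\zeta^S_D(1+x)}{\Res_1\zeta_D^S},\qquad
\xi_b(x)=\frac{\zeta_D^S(1+b+x)}{\zeta_D^S(1+b)}\quad(b\geq1).
\]
To $B\subset R$ we attach the following product over the boxes of a Young diagram:
\[
\Xi_B(s)=\prod_{i\in B}\prod_{j=1}^{n_i}\xi_{n_i-j}\big(\nu_B(i,j)s\big),\qquad
\nu_B(i,j)=|\{l\in B: l>i,\ n_l\geq j\}|.
\]
For $\emptyset\neq I\subset R$, let
\begin{equation}\label{eq:coef}
c^S(I)=\lim_{s\to0}\ s^{1-|I|}\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\Xi_B(s),
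\end{equation}
where $\pi$ runs over the partitions of the set $I$. The existence of the limit is part of our result.

In section \ref{ssec:weights} we attach to each $Y\in\oc(F_S)$ a function $\delta_Y$ on the subsets of $R$, made of logarithms of Jacobians of powers of $Y$. We also define there volume polynomials $w_\pi$, indexed by the partitions of $R$.

\begin{theorem}[see theorem \ref{thm:group}]\label{thm:intro}
Let $\Phi\in C_c^\infty(\xc(\AAA))$ be arbitrary.
\begin{enumerate}
\item The part of the truncated integral that comes from an orbit $\oc$ is asymptotic to a polynomial in $T$. Its constant term $J_\oc(\Phi)$ satisfies $J_{\rm unip}(\Phi)=\sum_\oc J_\oc(\Phi)$.
\item For $S$ large enough, we have
\[
J_\oc(\Phi)=\frac{\vol([L]^1)}{|W|}\sum_\pi\ \prod_{B\in\pi}c^S(B)\int_{\oc(F_S)}\Phi_S(\exp Y)\,w_\pi(-\delta_Y)\,dY,
\]
where $\pi$ runs over the partitions of $R$.
\item For $t\in\AAA^\times$, define $J^t_\oc(\Phi)$ by replacing $\exp(X)$ with $\exp(t^{-1}X)$. Then $|t|^{-\dim(\oc)/2}J_\oc^t(\Phi)$ is a polynomial in $\log|t|$ of degree at most $r-1$. The degree is $r-1$ if the orbital integral of $\Phi$ is not zero.
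\item If $\Phi$ is very cuspidal, no truncation is needed. We have $J_\oc^t(\Phi)=|t|^{\dim(\oc)/2}J_\oc(\Phi)$ for all $t\in\AAA^\times$, and
\[
J_\oc(\Phi)=\frac{\vol([L]^1)}{|W|}\lim_{s\to0}s^{1-r}\int_{\oc(F_S)}\Phi_S(\exp Y)\,e^{s\delta_Y(R)}\,dY .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Assertions 1 to 3 remove the cuspidality hypothesis of \cite{C19}, as well as the restriction on $A$. Under that hypothesis, assertion 4 removes the bound on $t$ and the function $\theta$. By assertion 3, exact homogeneity fails for general $\Phi$ whenever $\oc\neq0$.
\end{remark}

\begin{remark}
Write $\xi_0(x)=1+\gamma_1x+\gamma_2x^2+\cdots$. For the columns $(1,1)$, $(2,1)$, $(1,1,1)$ and $(2,1,1)$, the number $c^S(R)$ is respectively
\[
\gamma_1,\qquad \xi_1'(0),\qquad 2(\gamma_1^2+\gamma_2),\qquad \xi_1''(0)+2\gamma_1\xi_1'(0).
\]
\end{remark}

\begin{remark}
Section \ref{sec:inf} includes the action of $GL_n(D)$ on its Lie algebra. For $D=F$ our local weights are those of \cite{C14}, where the resulting integrals are identified with Arthur's weighted orbital integrals. So, up to the normalization of measures, $\vol([L]^1)c^S(R)/|W|$ is Arthur's global coefficient, for every unipotent class of $GL_n$. We do not treat the pair $(GL_{p+q},GL_p\times GL_q)$, which also occurs in \cite{CL}.
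\end{remark}

\begin{corollary}\label{cor:intro}
For every $\Phi\in C_c^\infty(\xc(\AAA))$, the sum $\sum_\oc J^t_\oc(\Phi)$ tends to $\vol([H]^1)\Phi(1)$ as $|t|\to0$.
\end{corollary}

\subsection{The methods}

\para Arthur's truncation bounds the degrees of all subspaces of $D^n$. We first show that, in the term indexed by $X$, it is enough to bound the degrees of finitely many subspaces canonically attached to $X$. This idea comes from Hoffmann's programme \cite{Ho} and from \cite{C14}, where it is carried out for distinct $n_i$. The integral then unfolds to an ad\`elic orbital integral, weighted by the volume of a section of a polytope.

\para When some $n_i$ coincide, this volume is not a polynomial and the unweighted orbital integral diverges. The two difficulties compensate each other. A zeta integral in several variables shows that the divergence amounts to an integration over a cone, and this integration turns the volume of the section into the volume of the whole polytope.

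Finally, a decomposition of an orthant expresses the latter volume through exponentials of linear forms, whose integrals are explicit Euler products. This gives \eqref{eq:coef}. Its shape, a logarithm of a sum of products over boxes, is modelled on the counting of Higgs bundles by Schiffmann \cite{Sc} and Mellit \cite{Me}, and on \cite{C16}. We do not use their results.

\section{Infinitesimal situation}\label{sec:inf}

\subsection{Notations}

\para In this section $D$ is any finite-dimensional division algebra over $F$, with centre $E$ and $\dim_ED=e^2$, and $\sigma$ is any $F$-automorphism of $D$. Let $V=D^n$, a right $D$-vector space, and let $V_m$ be spanned by the first $m$ basis vectors. Let $\sgo$ be the $F$-space of semilinear maps $x\mapsto Y\sigma(x)$ of $V$, identified with matrices $Y\in M_n(D)$. The $F$-group $H=GL_n(D)$ acts on $\sgo$ by conjugation. Let $\nc$ be the cone of nilpotent maps.

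A standard parabolic subgroup $P=MN$ is the stabilizer of some of the $V_m$. The spaces $\sgo_M$, $\sgo_N$, $\sgo_P$ consist of the matrices that are respectively block diagonal, strictly block upper triangular, and block upper triangular. The group $P$ acts with the same modulus on $\sgo_N$ and on the Lie algebra of $N$.

\para[Haar measures.] We write $|g|$ for the modulus of a linear automorphism $g$ of a local or ad\`elic vector space. Fix a maximal order $\of$ of $D$, and a positive involution of $D_v=D\otimes_FF_v$ for each archimedean $v$. Let $K=\prod K_v$, where $K_v$ is $GL_n(\of_v)$ or the unitary group. Each $K_v$ has volume $1$.

Choose Haar measures on the $D_v$ so that all $\of_v$ and $D_\AAA/D$ have volume $1$. They are preserved by $\sigma$, which preserves the trace form. They give measures on $N$ and $\sgo_N$. We fix a Haar measure on $D_\AAA^\times$ and normalize those on the groups $GL_m(D_\AAA)$ by the Iwasawa decomposition.

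For $M$ with $k$ blocks, the logarithms of the moduli of the blocks identify $M(\AAA)/M(\AAA)^1$ with $\ago_P=\RR^k$, which carries Lebesgue measure. We put $[M]^1=M(F)\back M(\AAA)^1$. A hyperplane $\sum x_i=\text{const}$ is always given the measure obtained by omitting one coordinate.

A finite set of places $S$ is \emph{admissible} for $f\in\Sc(\sgo(\AAA))$ if the following hold. It contains the archimedean places. For $v\notin S$, the algebra $D_v$ is a product of matrix algebras over fields and $\sigma(\of_v)=\of_v$. Finally $f=f_S\otimes1^S$, where $1^S$ is the characteristic function of the integral matrices outside $S$. Every large enough $S$ is admissible.

\para[Reduction theory.]\label{S:red} We use the notations $H_0$, $\Delta_0^P$, $\hat\tau_P$, $F^P$, $\sigma_{P_1}^{P_2}$ of \cite{A78}. For $Z\in\ago_0=\RR^n$, put
\[
Z(m)=Z_1+\dots+Z_m,\qquad \alpha_m(Z)=Z_m-Z_{m+1},\qquad 2\rho(Z)=\sum_{i<j}(Z_i-Z_j).
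\]
The parameter $T\in\ago_0$ satisfies $T(n)=0$. By $T\to\infty$ we mean that $T=\lambda T_0$, with $T_0$ fixed and strictly dominant, and $\lambda\to+\infty$.

For $h\in H(\AAA)$ and a subspace $U\subset V$ of dimension $m$, the \emph{degree} is $\deg_hU=H_0(\gamma h)(m)$, where $\gamma\in H(F)$ and $\gamma U=V_m$. For $T$ sufficiently regular and $h\in H(\AAA)^1$, we recall two properties of $F^H$ (see \cite[\S6]{A78}, \cite[\S3.6]{LW}).
\begin{itemize}
\item[(a)] If $F^H(h,T)=1$, then $\deg_hU\leq T(\dim U)$ for all $U$.
\item[(b)] If $h$ is in the Siegel set and $H_0(h)(m)\leq T(m)$ for all $m$, then $F^H(h,T)=1$.
\end{itemize}

\subsection{Induction of nilpotent orbits}

\para[Canonical subspaces.] By the usual argument, each $X\in\nc(F)$ has a Jordan basis, that is, a basis made of chains $x,Xx,\dots,X^{l-1}x$ with $X^lx=0$. So the orbits are classified by their columns. We fix an orbit $\oc$ and use the notations of \S\ref{S:coef}. For $I\subset R$, put $n_I=\sum_{i\in I}n_i$ and $k_j=|I\cap[1,j]|$. For $X\in\oc$, let
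\[
U_I(X)=\sum_{j=1}^r\ker X^{k_j}\cap\im X^{j-k_j}.
\]
Both $k_j$ and $j-k_j$ are nondecreasing. Hence $U_I(X)$ is spanned by the last $k_l$ vectors of each chain, $l$ being the length of the chain.

The following facts can be read off from this description. The space $U_I$ has dimension $n_I$ and depends only on the $W$-orbit of $I$. We have $U_{[1,l]}=\ker X^l$. If $I\subset J$, then $U_I\subset U_J$, the map induced by $X$ on $U_J/U_I$ has columns $(n_i)_{i\in J\setminus I}$, and its canonical subspaces are the $U_{I'}/U_I$ with $I\subset I'\subset J$. If $I=\{i_1<i_2<\cdots\}$, then $X^{l-1}$ induces a bijection
\begin{equation}\label{eq:gr}
(U_I\cap\ker X^l)/(U_I\cap\ker X^{l-1})\longrightarrow U_{\{i_l\}}.
\end{equation}

\para For $P=MN$ and $X\in\sgo_M(F)$ nilpotent, let $I_P(X)$ be the orbit obtained by putting together the columns of the blocks of $X$. This operation is transitive. The next lemma shows that it is the analogue of Lusztig-Spaltenstein induction.

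\begin{lemma}\label{lem:ind}
Let $P=MN$ be the stabilizer of $V_m$. Let $X_1\in\sgo_M(F)$ be nilpotent, and let $X=X_1+Y$ with $Y\in\sgo_N(F)$.
\begin{enumerate}
\item We have $X\in I_P(X_1)$ for all $Y$ outside the zero set of a nonzero polynomial on the $\QQ$-space $\sgo_N(F)$, whose degree is bounded independently of $X_1$.
\item If $X\in I_P(X_1)$, then $V_m=U_I(X)$ for some $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X'$ and $X''$ be the blocks of $X_1$, and let $C=\im X^b$. Then
\begin{equation}\label{eq:rank}
\rk X^{a+b}\leq\dim X^a(C\cap V_m)+\dim C/(C\cap V_m)\leq\rk X'^a+\rk X''^b.
\end{equation}
The minimum of the right-hand side over $a+b=j$ is the rank of the $j$-th power of an element of $I_P(X_1)$. These bounds are all attained for some $Y$: take an element of $I_P(X_1)$ with a suitable $U_I$ equal to $V_m$, and conjugate it by $M(F)$. Choosing for each $j$ a minor of the $\QQ$-linear map $X^j$ that witnesses this rank gives assertion 1.

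In assertion 2, let $I$ index the columns of $X'$. Both inequalities in \eqref{eq:rank} are equalities for $a=k_j$ and $b=j-k_j$. The first equality means that $\ker X^a\cap C\subset V_m$. So $U_I(X)\subset V_m$, and the dimensions agree.
\end{proof}

\subsection{Weighted orbital integrals}\label{ssec:weights}

\para[Volume polynomials.] A \emph{set function} on $R$ is a real function $\beta$ on the subsets of $R$ with $\beta(\emptyset)=0$. A vector $x\in\RR^R$ defines the \emph{additive} function $x(I)=\sum_{i\in I}x_i$. We regard $T$ as the set function $I\mapsto T(n_I)$. For $I\subset R$, we have the restriction $\beta|_I$, and the quotient $\beta/I:J\mapsto\beta(I\cup J)-\beta(I)$, defined on $R\setminus I$. The \emph{second differences} are
\[
\nabla_{ij}\beta(I)=\beta(I\cup\{i\})+\beta(I\cup\{j\})-\beta(I)-\beta(I\cup\{i,j\})\qquad(i\neq j,\ \ i,j\notin I).
\]
We call $\beta$ \emph{submodular} if they are all nonnegative. Equivalently, $\beta(I\cup J)+\beta(I\cap J)\leq\beta(I)+\beta(J)$ for all $I,J$. Put
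\[
\Pi(\beta)=\{x\in\RR^R: x(I)\leq\beta(I)\text{ for all }I,\ x(R)=\beta(R)\}.
\]

Up to translation, set functions are Arthur's orthogonal sets for $L$, and the submodular ones are the positive orthogonal sets. We use two results of \cite[\S6]{A81}. First, for $\beta$ submodular, $\vol\Pi(\beta)$ is given by a homogeneous polynomial $w(\beta)$ of degree $r-1$. It is unchanged when an additive function is added to $\beta$. For a partition $\pi$ of $R$, let $w_\pi(\beta)$ be the value of $w$ at the set function $J\mapsto\beta(\bigcup_{B\in J}B)$ on $\pi$. Second, we have the splitting formula
\begin{equation}\label{eq:split}
w(\beta+\beta')=\sum_{(B_1,\dots,B_k)}w'_{B_1,\dots,B_k}(\beta')\prod_{p=1}^kw\big((\beta/(B_1\cup\dots\cup B_{p-1}))|_{B_p}\big).
\end{equation}
The sum is over the ordered partitions of $R$. The $w'$ are polynomials, whose sum over the orderings of a given $\pi$ is $w_\pi$. In particular $w'_R=1$.

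\para[The local measure.] Let $v$ be a place, and let $\oc(F_v)$ be the $H(F_v)$-orbit containing $\oc$. For an ordering $o=(o_1,\dots,o_r)$ of $R$, let $P_o=M_oN_o$ have blocks $n_{o_1},\dots,n_{o_r}$. Choose $X\in\oc$ so that the flag $(U_{\{o_1,\dots,o_p\}}(X))_p$ is standard. Then $X\in\sgo_{N_o}$, and the centralizer $H_X$ lies in $P_o$.

An endomorphism commuting with $X$ is given by sending the first vector of each chain, of length $l$ say, to any vector of $\ker X^l$. So $\dim H_X=\dim L$, and the $P_o$-orbit of $X$ is open in $\sgo_{N_o}$. Since $H_X$ is the unit group of an algebra, the $F_v$-points of this orbit form one $P_o(F_v)$-orbit. We call them \emph{generic}. Therefore
\begin{equation}\label{eq:measure}
\int_{\oc(F_v)}\varphi(Y)\,dY=\int_{K_v}\int_{\sgo_{N_o}(F_v)}\varphi(k^{-1}Yk)\,dY\,dk
\end{equation}
defines an invariant measure on $\oc(F_v)$.

This measure does not depend on $o$. Indeed, it is enough to test it on one function. For $v$ finite, take the characteristic function of the maps preserving $\of_v^n$. For $v$ archimedean, take the Gaussian of the Hilbert-Schmidt norm. These functions are $K_v$-invariant, and are products of one and the same function of each entry. So the right-hand side depends only on $\dim\sgo_{N_o}=\dim(\oc)/2$.

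\para[The function $\delta_Y$.] A free submodule of $D_v^n$ has the form $kV_{m,v}$ with $k\in K_v$. By transport it carries a \emph{standard} measure, and so do quotients of such submodules. For $Y\in\oc(F_v)$, let $\delta_Y(I)$ be the sum over $l$ of the logarithms of the Jacobians of the maps \eqref{eq:gr} attached to $Y$, for the standard measures. Then $\delta_Y$ depends only on the $K_v$-orbit of $Y$. It belongs to the space $\ec$ of $W$-invariant set functions that vanish on singletons. We give $\ec$ the sup norm. For $Y\in\oc(F_S)$ or $\oc(\AAA)$, we put $\delta_Y=\sum_v\delta_{Y_v}$.

Here is another description. Choose a Jordan basis of $Y$. For $U$ spanned by part of it, let $e^{d(U)}$ be the ratio of the measure given by this basis to the standard one. Powers of $Y$ preserve the former measures. So the logarithm of a Jacobian is $d(\text{source})-d(\text{target})$, and
\begin{equation}\label{eq:d}
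\delta_Y(I)=d(U_I)-\sum_{i\in I}d(U_{\{i\}}).
\end{equation}
For $X\in\oc$ and $h\in H(\AAA)$, take the image under $h^{-1}$ of a rational Jordan basis of $X$ and sum over $v$. We get
\begin{equation}\label{eq:deg}
\deg_hU_I(X)=\delta_{h^{-1}Xh}(I)+\sum_{i\in I}\deg_hU_{\{i\}}(X).
\end{equation}

For an injective matrix $C\in M_{p\times q}(D_v)$, let $\|C\|$ be the Jacobian of $C$ from $D_v^q$ onto its image.

\begin{lemma}\label{lem:local}
Let $Y\in\sgo_{N_o}(F_v)$ be generic, with blocks $Y_{p,p'}$.
\begin{enumerate}
\item Let $I=\{o_1,\dots,o_p\}$, and let $Y'$ and $Y''$ be the diagonal blocks of $Y$ of sizes $n_I$ and $n-n_I$. Then $\delta_Y|_I=\delta_{Y'}$, and $\delta_Y/I-\delta_{Y''}$ is additive.
\item If $i=o_p$, $j=o_{p+1}$ and $n_i\geq n_j$, then $\nabla_{ij}\delta_Y(\{o_1,\dots,o_{p-1}\})=-\log\|Y_{p,p+1}\|$.
\end{enumerate}
Moreover, for some $\eps>0$, the function $\varphi(Y)e^{\eps\|\delta_Y\|}$ is integrable on $\oc(F_v)$ for every $\varphi\in\Sc(\sgo(F_v))$.
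\end{lemma}

\begin{proof}
A Jordan basis of $Y$ induces Jordan bases of $U_I$ and of the quotient. So assertion 1 follows from \eqref{eq:d}. For assertion 2, put $I=\{o_1,\dots,o_{p-1}\}$. The block $Y_{p,p+1}$ gives the bijection $U_{I\cup\{i,j\}}/U_{I\cup\{i\}}\to U_{I\cup\{j\}}/U_I$, and we apply \eqref{eq:d} again.

The sum of the absolute values of the second differences is a norm on $\ec$. By H\"older's inequality, assertion 2 and the freedom in the choice of $o$, it remains to integrate $\|Y_{p,p+1}\|^{\pm\eps}$ against a Schwartz function on $\sgo_{N_o}(F_v)$. This is possible for small $\eps$. Indeed $\|C\|$ has polynomial growth, and is bounded below by the modulus of the top square block of $C$, which is the absolute value of a nonzero polynomial.
\end{proof}

\subsection{Nilpotent expansion and homogeneity}

\para Let $f\in\Sc(\sgo(\AAA))$. Following the construction of \cite{C15} for groups, we put
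\begin{align*}
k_{P,\oc}(h)&=\sum_{X\in\sgo_M(F),\ I_P(X)=\oc}\ \int_{\sgo_N(\AAA)}f(h^{-1}(X+Y)h)\,dY,\qquad k_\oc=k_{H,\oc},\\
k_\oc^T(h)&=\sum_P(-1)^{\dim\ago_P^H}\sum_{\gamma\in P(F)\back H(F)}\hat\tau_P(H_0(\gamma h)-T)\,k_{P,\oc}(\gamma h).
\end{align*}
In the setting of \cite{Li}, the sum of the $k_\oc^T$ over all orbits is the truncated kernel attached there to the nilpotent cone.

\begin{theorem}\label{thm:cv}
For $T$ sufficiently regular, the integral $J_\oc^T(f)=\int_{[H]^1}k_\oc^T(h)\,dh$ converges absolutely and is a polynomial in $T$. As $T\to\infty$,
\[
J_\oc^T(f)-\int_{[H]^1}F^H(h,T)\,k_\oc(h)\,dh\longrightarrow0.
\]
\end{theorem}

We write $J_\oc(f)$ for the value of this polynomial at $T=0$.

\begin{theorem}\label{thm:fine}
Let $S$ be admissible for $f$. The limits \eqref{eq:coef} exist, and
\[
J_\oc^T(f)=\frac{\vol([L]^1)}{|W|}\sum_\pi\ \prod_{B\in\pi}c^S(B)\int_{\oc(F_S)}f_S(Y)\,w_\pi(T-\delta_Y)\,dY .
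\]
\end{theorem}

\para For $t\in\AAA^\times$, let $f_t(Y)=f(t^{-1}Y)$. As in \cite{C19}, we call $f$ \emph{weakly cuspidal} if $\int_{\sgo_N(\AAA)}f(h^{-1}(X+Y)h)\,dY=0$ for all $P\neq H$, all $h\in H(\AAA)$ and all nilpotent $X\in\sgo_M(\AAA)$.

\begin{theorem}\label{thm:homog}
Let $S$ be admissible for $f\in\Sc(\sgo(\AAA))$.
\begin{enumerate}
\item On $\AAA^\times$, the function $|t|^{-\dim(\oc)/2}J_\oc(f_t)$ is a polynomial in $\log|t|$ of degree at most $r-1$. Its coefficient of degree $r-1$ is $\int_{\oc(F_S)}f_S(Y)\,dY$ times a positive constant.
\item If $f$ is weakly cuspidal, this polynomial is constant, $k_\oc$ is integrable, and
\begin{align*}
J_\oc(f)=\int_{[H]^1}k_\oc(h)\,dh&=\frac{\vol([L]^1)}{|W|}\int_{\oc(F_S)}f_S(Y)\,w(-\delta_Y)\,dY\\
&=\frac{\vol([L]^1)}{|W|}\lim_{s\to0}s^{1-r}\int_{\oc(F_S)}f_S(Y)\,e^{s\delta_Y(R)}\,dY.
\end{align*}
\end{enumerate}
\end{theorem}

Theorem \ref{thm:cv} is proved in \S\ref{S:proofcv}, and the other two theorems in section \ref{ssec:proofs}.

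\subsection{Refined convergence results}

\para[A counting lemma.] Let $d=\dim_\QQ D$. Let $a=\mathrm{diag}(a_i)$, with $a_i\in\RR_+^\times$ embedded diagonally at infinity, and let $Z=H_0(a)=(d\log a_i)_i$. We consider $h=ah'$, with $h'$ in a fixed compact set.

\begin{lemma}\label{lem:count}
Assume that $\alpha(Z)\geq-C$ for all $\alpha\in\Delta_0^P$, with $C$ fixed. Let $\alpha_m\in\Delta_0^P$, and let $P'$ be the stabilizer of $V_m$ in $P$. Then
\[
|k_{P,\oc}(h)-k_{P',\oc}(h)|\ll e^{2\rho(Z)-\alpha_m(Z)/d}.
\]
For $P=H$, the same bound holds for the sum of $|f(h^{-1}Xh)|$ over the $X\in\oc$ such that $V_m$ is none of the $U_I(X)$.
\end{lemma}

\begin{proof}
Integration over $\sgo_N(\AAA)$ produces the modulus of $a$ on $N$ and a bounded family of Schwartz functions on $\sgo_M(\AAA)$. The rest of the argument takes place in $M$, and we write it for $M=H$. Let $P'=M'N'$.

Only the $X$ in a fixed lattice contribute. Choose integral coordinates $x_\mu$ on it, entry by entry, and put $b_\mu=a_i/a_j$ if $x_\mu$ belongs to the entry $(i,j)$. Then
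\[
|f(h^{-1}Xh)|\ll\prod_\mu(1+|x_\mu|/b_\mu)^{-2},
\]
and the sum of the right-hand side over the lattice is $\ll\prod(1+b_\mu)\ll e^{2\rho(Z)}$. We gain a factor $a_{m+1}/a_m=e^{-\alpha_m(Z)/d}$ in each of the following three sums.

(i) \emph{The sum over $X\notin\sgo_{P'}$.} Some $x_\mu$ with $i>m\geq j$ is nonzero. The sum over such values of $x_\mu$ is $\ll b_\mu\ll a_{m+1}/a_m$.

(ii) \emph{The sum over $X=X_1+Y$, with $X_1\in\sgo_{M'}(F)$ nilpotent, $Y\in\sgo_{N'}(F)$ and $X\notin I_{P'}(X_1)$.} Fix $X_1$. After normalization, the weights make the coordinates of $Y$ independent random variables, each with atoms of mass $\ll b_\mu^{-1}\ll a_{m+1}/a_m$. A nonzero polynomial vanishes with probability at most its degree times the largest atom, by induction on the number of variables. Now apply lemma \ref{lem:ind}.

(iii) \emph{The sum over $X_1$ of the absolute differences between $\sum_{Y\in\sgo_{N'}(F)}f(h^{-1}(X_1+Y)h)$ and the corresponding integral over $\sgo_{N'}(\AAA)$.} By Poisson summation only nonzero frequencies remain, and their coordinates are dilated by $b_\mu\gg a_m/a_{m+1}$.

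The difference $k_\oc-k_{P',\oc}$ is bounded by the sums (i), (ii) and (iii). By lemma \ref{lem:ind}, the last sum in the statement is bounded by (i) and (ii).
\end{proof}

\para[Proof of theorem \ref{thm:cv}.]\label{S:proofcv} The formal identity of \cite[\S7]{A78} gives
\[
k^T_\oc(h)-F^H(h,T)k_\oc(h)=\sum_{P_1\subsetneq P_2}\sum_{\gamma\in P_1(F)\back H(F)}F^{P_1}(\gamma h,T)\,\sigma_{P_1}^{P_2}(H_0(\gamma h)-T)\,k_{1,2}(\gamma h),
\]
where $k_{1,2}=\sum_{P_1\subset P\subset P_2}(-1)^{\dim\ago_P^H}k_{P,\oc}$.

Fix $P_1\subsetneq P_2$ and unfold the integral. We may take $h$ in a Siegel set for $P_1$, truncated at $T$. Put $Z=H_0(h)$, and use subscripts $1,2$ for the projections to $\ago_{P_1},\ago_{P_2}$. Then $Z-Z_1=O(\|T\|)$, and $(Z-T)-(Z-T)_1$ is a nonpositive combination of the coroots of $\Delta_0^{P_1}$. Hence, for $\alpha\in\Delta_0^{P_2}\setminus\Delta_0^{P_1}$,
\[
\alpha(Z-T)\geq\alpha((Z-T)_1)>0 .
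\]
Let $\alpha_m$ be the root of this set which is largest at $Z$. By \cite[corollary 6.2]{A78}, we have $\|(Z-T)_2\|\ll\|(Z-T)_1-(Z-T)_2\|$. So, along a ray,
\begin{equation}\label{eq:gap}
\alpha_m(Z)\gg\|Z\|+\|T\|.
\end{equation}

Up to a left translation by $N_{P_2}(\AAA)$, the element $h$ has the form $ah'$ of lemma \ref{lem:count}. We group the terms of $k_{1,2}$ in pairs $(P,P')$ relative to $\alpha_m$, and get $|k_{1,2}(h)|\ll e^{2\rho(Z)-\alpha_m(Z)/d}$. The Haar measure contributes $e^{-2\rho(Z)}dZ$. By \eqref{eq:gap}, the integral converges and tends to $0$.

The same proof applies to Levi subgroups. Put $f_Q(X)=\int_K\int_{\sgo_{N_Q}(\AAA)}f(k^{-1}(X+Y)k)\,dY\,dk$. The change of parameter of \cite[\S2]{A81} gives
\begin{equation}\label{eq:poly}
J_\oc^{T+T'}(f)=\sum_Q\gamma_Q(T')\sum_{I_Q(\oc')=\oc}J^{M_Q,T}_{\oc'}(f_Q).
\end{equation}
No exponential occurs, because $Q$ has the same modulus on $N_Q$ and on $\sgo_{N_Q}$. Here $\gamma_Q$ is a homogeneous polynomial of degree $\dim\ago_Q^H$. For $T'$ dominant, $\gamma_Q(T')$ is the volume of the part of the positive chamber of $\ago_Q^H$ where each fundamental weight is at most its value at $T'$. So $J_\oc^T(f)$ is a polynomial in $T$. \qed

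\para[The canonical truncation.] Let $\chi^T(h,X)$ be $1$ if $\deg_hU_I(X)\leq T(n_I)$ for all $I\subset R$, and $0$ otherwise.

\begin{proposition}\label{prop:canon}
As $T\to\infty$, we have
\[
J_\oc^T(f)=\int_{[H]^1}\sum_{X\in\oc}f(h^{-1}Xh)\,\chi^T(h,X)\,dh+o(1),
\]
and the right-hand side converges absolutely.
\end{proposition}

\begin{proof}
By \S\ref{S:red}(a), we have $F^H(h,T)\leq\chi^T(h,X)$. By theorem \ref{thm:cv}, it remains to bound the contribution of the $h$ in the Siegel set with $F^H(h,T)=0$.

Put $Z=H_0(h)$, and choose $0<m<n$ for which $u=Z(m)/T(m)$ is maximal. By \S\ref{S:red}(b), we have $u>1$. The partial sums of $Z-uT$ are nonpositive and the $m$-th one is zero. Hence $\alpha_m(Z)\geq u\,\alpha_m(T)$. The simple roots are bounded below at $Z$, so we also have $\|Z\|\ll u\|T\|$. Thus \eqref{eq:gap} holds.

Since $\deg_hV_m>T(m)$, the condition $\chi^T(h,X)=1$ implies that $V_m$ is none of the $U_I(X)$. We conclude as above, by the last assertion of lemma \ref{lem:count}.
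\end{proof}

\subsection{A zeta integral in several variables}

\para[Unramified integrals.]\label{S:unr} Fix an admissible $S$. Let $v\notin S$, with residue field of cardinality $q_v$, and let $\zeta_v$ be the factor of $\zeta_D^S$ at $v$. The integral points of $\oc(F_v)$ have measure $1$, so we use the language of probability. By \eqref{eq:measure}, we may take $Y$ uniform in $\sgo_{N_o}(\of_v)$, for any ordering $o$.

For $x$ uniform in $\of_v^p$, the Iwasawa decomposition gives the classical formula $\mathbb E\|x\|^s=\zeta_v(p+s)/\zeta_v(p)$, valid for $\Re(s)>-1/e$. Let $C$ be uniform in $M_{p\times q}(\of_v)$, with $p\geq q$, and let $C_j$ consist of its first $j$ columns. Given $C_{j-1}$, the ratio $\|C_j\|/\|C_{j-1}\|$ is distributed as $\|x\|$ for $x$ uniform in $\of_v^{p-j+1}$. Therefore
\begin{equation}\label{eq:GS}
\mathbb E\prod_{j=1}^q\Big(\frac{\|C_j\|}{\|C_{j-1}\|}\Big)^{s_j}=\prod_{j=1}^q\frac{\zeta_v(1+p-j+s_j)}{\zeta_v(1+p-j)},\qquad
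\mathbb P(\|C\|=1)=\prod_{j=1}^q\zeta_v(1+p-j)^{-1}.
\end{equation}
In particular $\mathbb P(\|C\|\neq1)=O(q_v^{-2})$ if $p>q$.

Let $R_0=\{i<r:n_i=n_{i+1}\}$. If $i\in R_0$ is the $p$-th element of its $W$-orbit $Wi$, define $\omega_i\in\ec$ by
\[
\omega_i(I)=\max(0,|I\cap Wi|-p).
\]
Call $\nabla_{ij}$ \emph{mixed} if $n_i\neq n_j$. An element $\delta\in\ec$ whose mixed second differences vanish is a sum of functions of the numbers $|I\cap Wi|$. It is therefore equal to $-\sum_{i\in R_0}\nabla_{i,i+1}\delta([1,i-1])\,\omega_i$. The $\omega_i$ are linearly independent.

For $\Lambda\in\ec^*_\CC$, put $\ell_i=\Lambda(\omega_i)$ and $\phi_v(\Lambda)=\mathbb E\,e^{\Lambda(\delta_Y)}$.

\begin{lemma}\label{lem:euler}
There is $\eps>0$ such that, uniformly for $v\notin S$ and $\|\Re\Lambda\|<\eps$,
\[
\phi^\flat_v(\Lambda):=\phi_v(\Lambda)\prod_{i\in R_0}\frac{\zeta_v(1)}{\zeta_v(1+\ell_i)}=1+O(q_v^{-3/2}).
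\]
\end{lemma}

\begin{proof}
By lemma \ref{lem:local}, each second difference of $\delta_Y$ is distributed as some $-\log\|C\|$. So \eqref{eq:GS} and H\"older's inequality bound $\mathbb E\,e^{\eps'\|\delta_Y\|}$ uniformly in $v$, for some $\eps'>0$. Moreover, the event that some mixed second difference is nonzero has probability $O(q_v^{-2})$.

Take $o=(1,\dots,r)$. Outside this event, $e^{\Lambda(\delta_Y)}=\prod_{i\in R_0}\|Y_{i,i+1}\|^{\ell_i}$. By H\"older's inequality with exponents $4/3$ and $4$, the event contributes $O(q_v^{-3/2})$ to the expectation of either side. By \eqref{eq:GS}, the expectation of the right-hand side is
\[
\prod_{i\in R_0}\prod_{b=0}^{n_i-1}\frac{\zeta_v(1+b+\ell_i)}{\zeta_v(1+b)}.
\]
For small $\eps$, the factors with $b\geq1$ are $1+O(q_v^{-3/2})$. Those with $b=0$ are bounded, and so are their inverses.
\end{proof}

\para[The global integral.] Put
\[
\phi^S(\Lambda)=\prod_{i\in R_0}\xi_0(\ell_i)\prod_{v\notin S}\phi_v^\flat(\Lambda),\qquad
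\phi_S(\Lambda)=\int_{\oc(F_S)}f_S(Y)e^{\Lambda(\delta_Y)}dY,\qquad \phi=\phi_S\phi^S.
\]
By lemmas \ref{lem:local} and \ref{lem:euler}, these functions are holomorphic and of polynomial growth in a tube $\|\Re\Lambda\|<\eps$. We have $\phi^S(0)=1$.

Let $X\in\oc$ be a Jordan matrix. Give $\oc(\AAA)=H_X(\AAA)\back H(\AAA)$ an invariant measure, and let $\mu$ be the image of $f(Y)\,dY$ under $Y\mapsto\delta_Y$.

\begin{lemma}\label{lem:laplace}
There is a constant $c_1>0$, independent of $f_S$, such that
\[
\int_\ec e^{\Lambda(\delta)}d\mu(\delta)=c_1\,\phi(\Lambda)\prod_{i\in R_0}\ell_i^{-1}
\]
when $\|\Re\Lambda\|<\eps$ and all $\Re\ell_i>0$. The integral converges absolutely.
\end{lemma}

\begin{proof}
For $v\notin S$, let $m_v$ be the measure of the $K_v$-orbit of $X$. Up to a constant, the measure on $\oc(\AAA)$ is the product of the local ones, each divided by $m_v$ for $v\notin S$.

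Take $o=(1,\dots,r)$. An integral $Y\in\sgo_{N_o}$ lies in the $K_v$-orbit of $X$ if and only if all $\|Y_{l,l+1}\|$ equal $1$. Indeed, the condition is necessary by lemma \ref{lem:local}. If it holds, the $Y_{l,l+1}$ are split injections over $\of_v$, and the usual construction gives a Jordan basis of $\of_v^n$. By \eqref{eq:GS}, we get $m_v=\zeta_v(1)^{-|R_0|}(1+O(q_v^{-2}))$.

So $\prod_v\phi_v(\Lambda)/m_v$ is a constant multiple of $\prod_i\zeta_D^S(1+\ell_i)\prod_v\phi_v^\flat(\Lambda)$. Taking $\Lambda$ real gives the absolute convergence.
\end{proof}

\para We need two more properties of $\phi^S$. For $I\subset R$, write $\phi^S_I$ and $\ec_I$ for the objects attached to the orbit with columns $(n_i)_{i\in I}$. After subtraction of an additive function, $\delta/I$ belongs to $\ec_{R\setminus I}$.

\begin{lemma}\label{lem:phi}
\begin{enumerate}
\item If $\Lambda(\delta)=\Lambda'(\delta|_I)+\Lambda''(\delta/I)$, then $\phi^S(\Lambda)=\phi^S_I(\Lambda')\,\phi^S_{R\setminus I}(\Lambda'')$.
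\item If $\Lambda(\delta)=s\,\delta(R)$, then $\phi^S(\Lambda)=\Xi_R(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take an ordering that starts with $I$. The blocks $Y'$ and $Y''$ of lemma \ref{lem:local} are independent and uniform, so $\phi_v$ factorizes.

Let $i\in R_0$ be the $p$-th element of $Wi$, and let $k=|I\cap Wi|$. If $p<k$, then $\omega_i|_I$ is the $p$-th function $\omega$ of $I\cap Wi$, and $\omega_i/I$ is additive. If $p>k$, then $\omega_i|_I=0$, and $\omega_i/I$ is the $(p-k)$-th function $\omega$ of $Wi\setminus I$. If $p=k$, both are additive. So, apart from zeros, the numbers $\ell_i$ for $\Lambda$ are those for $\Lambda'$ together with those for $\Lambda''$. The remaining factors of $\phi^S$ therefore match as well.

2. Take $o=(1,\dots,r)$. Then $e^{\delta_Y(R)}$ is the product, over the pairs $i<l$, of the Jacobians of $Y_{i,i+1}\circ\sigma$ on the image of the $l$-th graded piece in the $(i+1)$-th. For fixed $i$, these images form a flag with dimensions $n_l$, which depends only on the blocks $Y_{i',i'+1}$ with $i'>i$.

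Condition on these blocks. Since $\sigma$ preserves $\of_v$ and the law of $Y_{i,i+1}$ is invariant under $GL_{n_{i+1}}(\of_v)$, we may assume that the flag is standard. Then \eqref{eq:GS} applies with $s_j=\nu_R(i,j)s$. Doing this for $i=1,2,\dots$, we obtain
\[
\phi_v(\Lambda)=\prod_{i,j}\frac{\zeta_v(1+n_i-j+\nu_R(i,j)s)}{\zeta_v(1+n_i-j)}.
\]
For $i\in R_0$ we have $\ell_i=\nu_R(i,n_i)s$, and for $i\notin R_0$ we have $\nu_R(i,n_i)=0$. The assertion follows.
\end{proof}

\subsection{Computation of a nilpotent integral}

\para Let $p$ be a polynomial on $\ec$, and let $\psi$ be holomorphic near $0$ in $\ec^*_\CC$. We write $\langle\psi,p(\delta)\rangle=(p(\partial)\psi)(0)$. If $\psi$ is the Laplace transform of a measure, this is the integral of $p$. By Leibniz's rule,
\begin{equation}\label{eq:leibniz}
\langle\phi,p(\delta)\rangle=\int_{\oc(F_S)}f_S(Y)\,\langle\phi^S,p(\delta_Y+\delta)\rangle\,dY.
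\end{equation}

\begin{theorem}\label{thm:comput}
We have
\[
J_\oc^T(f)=\frac{\vol([L]^1)}{|W|}\,\langle\phi,w(T-\delta)\rangle .
\]
\end{theorem}

\begin{proof}
The constants $c_2,c_3,c_4$ below are positive and independent of $f_S$ and $T$. The fourth step determines the only one we need.

\emph{Step 1: unfolding.} Let $d_l$ be the number of Jordan chains of length $l$. The reductive quotient of $H_X$ is $\prod_lGL_{d_l}(D)$. The logarithms of the moduli on the spaces $U_{\{i\}}(X)$ therefore define a surjection $H_X(\AAA)\to(\RR^R)^W$, and $H_X(F)$ has finite covolume in its kernel. Replacing $h$ by $uh$, with $u\in H_X(\AAA)$, translates the vector $z=(\deg_hU_{\{i\}})_i$ by the image of $u$.

By \eqref{eq:deg}, the conditions $h\in H(\AAA)^1$ and $\chi^T(h,X)=1$ together say that $z\in\Pi(T-\delta_{h^{-1}Xh})$. So proposition \ref{prop:canon} becomes
\begin{equation}\label{eq:unfold}
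J^T_\oc(f)=c_2\int_\ec\vc^T(\delta)\,d\mu(\delta)+o(1),\qquad \vc^T(\delta)=\vol\big(\Pi(T-\delta)\cap(\RR^R)^W\big).
\end{equation}
The volume is taken in dimension $\dim(\RR^R)^W-1$.

\emph{Step 2: from the section to the polytope.} For all $\delta\in\ec$ we claim that
\begin{equation}\label{eq:cone}
\int_{\RR_+^{R_0}}\vc^T\Big(\delta-\sum_it_i\omega_i\Big)dt=c_3\vol\Pi(T-\delta).
\end{equation}
To $z\in(\RR^R)^W$ and $t\in\RR_+^{R_0}$ attach $x\in\RR^R$ as follows: $x_i=z_i$ if $i$ is first in its $W$-orbit, and $x_{i+1}=x_i-t_i$ for $i\in R_0$. This is a linear bijection onto a fundamental domain for $W$, and
\[
z(I)-\sum_it_i\omega_i(I)=\max_{I'\in WI}x(I').
\]
As $T-\delta$ is $W$-invariant, $z$ lies in $\Pi(T-\delta+\sum t_i\omega_i)$ if and only if $x$ lies in $\Pi(T-\delta)$. This proves \eqref{eq:cone}.

\emph{Step 3: asymptotics.} This step uses only lemma \ref{lem:laplace}, which also holds for the positive and negative parts of $\Re f_S$ and $\Im f_S$. So we may assume that $\mu\geq0$.

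Let $\psi\geq0$ be a smooth function on $\ec$ of integral $1$, supported in the unit ball. Let $\hat\psi$ be its Laplace transform, and let $\psi_\eta$ be its rescaling of integral $1$ to the ball of radius $\eta\leq1$. Let $g_\eta$ be the inverse Laplace transform of $\phi(\Lambda)\hat\psi(\eta\Lambda)$. By a shift of contour, there is $k>0$ such that
\[
|g_\eta(\delta)|\ll\eta^{-k}e^{-\eps\|\delta\|/2}.
\]
By lemma \ref{lem:laplace} and the injectivity of the Laplace transform, $\mu*\psi_\eta$ is $c_1$ times the convolution of $g_\eta$ with the measure $dt$ on the cone $\{-\sum t_i\omega_i: t_i\geq0\}$. So \eqref{eq:cone} gives
\[
\int\vc^T\,d(\mu*\psi_\eta)=c_1c_3\int g_\eta(\delta)\vol\Pi(T-\delta)\,d\delta.
\]

Let $T=\lambda T_0$. The second differences of $T$ are $\gg\lambda$. So there is $c>0$ such that $\vol\Pi(T-\delta)=w(T-\delta)$ for $\|\delta\|\leq c\lambda$. Both sides have polynomial growth in $(T,\delta)$. Hence, for some $c'>0$, the last integral equals
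\[
\big\langle\phi\cdot\hat\psi(\eta\,\cdot),w(T-\delta)\big\rangle+O(\eta^{-k}e^{-c'\lambda})
=\langle\phi,w(T-\delta)\rangle+O(\eta\lambda^{r-1}+\eta^{-k}e^{-c'\lambda}).
\]

To remove the smoothing, scale $T_0$ so that $T_0(m)\geq2$ for $0<m<n$. If $\|\delta-\delta'\|\leq\eta$, a translation along $(1,\dots,1)$ shows that $\vc^{\lambda T_0}(\delta)\leq\vc^{(\lambda+\eta)T_0}(\delta')$. So $\int\vc^{\lambda T_0}d\mu$ lies between the two numbers $\int\vc^{(\lambda\pm\eta)T_0}d(\mu*\psi_\eta)$. Taking $\eta=\lambda^{-r}$, we get from \eqref{eq:unfold}
\[
J_\oc^T(f)=c_4\langle\phi,w(T-\delta)\rangle+o(1).
\]
Both terms are polynomials in $T$, and $T_0$ is arbitrary. So the error term is zero.

\emph{Step 4: the constant.} The part of degree $r-1$ in $T$ of the right-hand side is $c_4\phi(0)w(T)$. In \eqref{eq:poly}, the groups $Q$ that contribute have at most $r$ blocks. Those with $r$ blocks are the $P_o$, with $\oc'=0$. For them,
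\[
J_0^{M_Q,T}(f_Q)=\vol([L]^1)f_Q(0)=\vol([L]^1)\phi(0)
\]
by \eqref{eq:measure}.

For $T$ dominant, cut $\Pi(T)$ by the $r!$ chambers $x_{o_1}/n_{o_1}>\dots>x_{o_r}/n_{o_r}$. In such a chamber, all points $(n_I,x(I))$ lie below the concave polygon whose vertices correspond to the initial segments of $o$. Since $m\mapsto T(m)$ is concave, the inequalities for these segments imply the others. So the piece has volume $\gamma_{P_o}(T)$. Each group $P_o$ arises from $|W|$ orderings. The part of degree $r-1$ of $J_\oc^T(f)$ is thus $\vol([L]^1)\phi(0)w(T)/|W|$. Choosing $f_S$ with $\phi(0)\neq0$, we get $c_4=\vol([L]^1)/|W|$.
\end{proof}

\subsection{A limit formula for the volume polynomial}

\para We consider families $p=(p_I)_{I\subset R}$ of the following kind. Each $p_I(\beta)$ is a Laurent series in $s$. Its coefficients are polynomials in a set function $\beta$ on $I$, and are unchanged when an additive function is added to $\beta$. We multiply such families by
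\[
(p*q)_I(\beta)=\sum_{J\subset I}p_J(\beta|_J)\,q_{I\setminus J}(\beta/J).
\]
We regard $w$ as a family, with $w_\emptyset=0$. Put
\[
\Omega_I(\beta)=s^{-|I|}\exp\Big(s\sum_{i\in I}\beta(\{i\})-s\beta(I)\Big).
\]
Define $\Omega^0$ and $\Theta$ recursively by $\Omega^0_\emptyset=1$ and
\begin{equation}\label{eq:rec}
s\,|I|\,\Omega^0_I(\beta)=\sum_{\emptyset\neq J\subset I}|J|\,w(\beta|_J)\,\Omega^0_{I\setminus J}(\beta/J),\qquad \Omega=\Theta*\Omega^0.
\end{equation}

\begin{lemma}\label{lem:orthant}
The series $\Theta_I$ have no pole at $s=0$.
\end{lemma}

\begin{proof}
The submodular functions form a cone with nonempty interior, stable under restriction and quotient. So we may assume that $\beta$ is submodular on $I$, and that $s>0$. Put
\[
O(\beta)=\{x\in\RR^I:x_i\leq\beta(\{i\})\ \text{for all }i\},\qquad
P(\beta)=\{x\in\RR^I:x(J)\leq\beta(J)\ \text{for all }J\}.
\]
Then $\Omega_I(\beta)$ is the integral of $e^{s(x(I)-\beta(I))}$ over $O(\beta)$.

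By submodularity, a set $J$ maximizes $x-\beta$ as soon as it does so among the subsets of $J$ and among the sets containing $J$. The second condition says that $x|_{I\setminus J}\in P(\beta/J)$.

We first show that $\Omega_I^0(\beta)$ is the integral of the same function over $P(\beta)$. For almost all $x\in P(\beta)$, a unique nonempty $J$ maximizes $(x(J)-\beta(J))/|J|$. Let $u\leq0$ be the maximum, and put $y=x-u(1,\dots,1)$. For given $J$, the conditions on $y$ are $y\in P(\beta)$ and $y(J)=\beta(J)$. By the preceding observation, they are equivalent to $y|_J\in\Pi(\beta|_J)$ and $y|_{I\setminus J}\in P(\beta/J)$. We have $dx=|J|\,du\,dy$ and
\[
x(I)-\beta(I)=|I|u+y(I\setminus J)-(\beta/J)(I\setminus J).
\]
Integrating, we obtain the recursion in \eqref{eq:rec}.

Next we cut $O(\beta)$ according to the set $J$, possibly empty, that maximizes $x-\beta$. It is unique for almost all $x$. Since $(\beta/J)(\{i\})\leq\beta(\{i\})$, we have $P(\beta/J)\subset O(\beta|_{I\setminus J})$. So the piece indexed by $J$ is the product $O'(\beta|_J)\times P(\beta/J)$, where $O'(\beta|_J)$ is the set of $x\in O(\beta|_J)$ for which $J$ is a maximizer among its subsets.

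By induction, $\Theta_I(\beta)$ is therefore the integral of $e^{s(x(I)-\beta(I))}$ over $O'(\beta)$. This set is bounded, since on it $\beta(I)-\beta(I\setminus\{i\})\leq x_i\leq\beta(\{i\})$. So $\Theta_I(\beta)$ is entire in $s$.
\end{proof}

\begin{proposition}\label{prop:coef}
For $\emptyset\neq I\subset R$, the limit \eqref{eq:coef} exists, and $c^S(I)=\langle\phi^S_I,w(-\delta)\rangle$.
\end{proposition}

\begin{proof}
To a family $p$ we attach
\[
[p]=\sum_I\langle\phi_I^S,p_I(-\delta)\rangle\prod_{i\in I}x_i\ \in\ \CC((s))[x_1,\dots,x_r]/(x_1^2,\dots,x_r^2).
\]
By lemma \ref{lem:phi}, we have $[p*q]=[p][q]$, and the coefficients of $[\Omega]$ are the $s^{-|I|}\Xi_I(s)$.

Let $\partial_0$ be the derivation $\sum x_i\,\partial/\partial x_i$. The recursion in \eqref{eq:rec} gives $s\,\partial_0[\Omega^0]=\partial_0[w]\cdot[\Omega^0]$. Hence $[\Omega^0]=\exp([w]/s)$, and
\[
\log[\Omega]=\log[\Theta]+[w]/s.
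\]
By lemma \ref{lem:orthant}, $\log[\Theta]$ has no pole. It remains to multiply by $s$, to take the coefficient of $\prod_{i\in I}x_i$, and to let $s\to0$.
\end{proof}

\subsection{Proof of theorems \ref{thm:fine} and \ref{thm:homog}}\label{ssec:proofs}

\para[Proof of theorem \ref{thm:fine}.] By theorem \ref{thm:comput} and \eqref{eq:leibniz}, we have to compute $\langle\phi^S,w(T-\delta_Y-\delta)\rangle$. Apply \eqref{eq:split} with $\beta=-\delta$ and $\beta'=T-\delta_Y$. By lemma \ref{lem:phi} and proposition \ref{prop:coef}, the product over $p$ contributes $\prod_pc^S(B_p)$. This does not depend on the order of the $B_p$. Summing the polynomials $w'$ over the orderings of $\pi$ gives $w_\pi(T-\delta_Y)$. \qed

\para[Proof of theorem \ref{thm:homog}.] Enlarging $S$ does not change $\int_{\oc(F_S)}f_S$, so for the homogeneity we may assume that $t$ is a unit outside $S$. Dilation by $t$ multiplies the measure \eqref{eq:measure} by $|t|^{\dim(\oc)/2}$. By the definition of $\delta_Y$,
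\[
\delta_{tY}=\delta_Y+\log|t|\cdot\kappa,\qquad \kappa(I)=\dim_FD\cdot\sum_{i<j,\ i,j\in I}n_j .
\]
So theorem \ref{thm:comput} gives
\begin{equation}\label{eq:homog}
J_\oc(f_t)=|t|^{\dim(\oc)/2}\,\frac{\vol([L]^1)}{|W|}\,\langle\phi,w(-\log|t|\cdot\kappa-\delta)\rangle .
\end{equation}
All second differences of $-\kappa$ are positive, so $w(-\kappa)>0$. This proves assertion 1.

Now let $f$ be weakly cuspidal. Then $k_{P,\oc}=0$ for $P\neq H$. So $k_\oc^T=k_\oc$, which is integrable by theorem \ref{thm:cv}.

Let $\emptyset\neq I\subsetneq R$, and let $p$ be a polynomial in the pair $(\delta|_I,\delta/I)$ taken modulo additive functions. We claim that
\begin{equation}\label{eq:vanish}
\int_{\oc(F_S)}f_S(Y)\,p(\delta_Y)\,dY=0.
\end{equation}
Use \eqref{eq:measure} with an ordering that starts with $I$. By lemma \ref{lem:local}, $p(\delta_Y)$ depends only on the two diagonal blocks of $Y$. The integral of $f_S$ over the remaining block is zero by weak cuspidality. This proves \eqref{eq:vanish}.

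In \eqref{eq:homog}, we use \eqref{eq:leibniz} and then \eqref{eq:split}, with $\beta=-\delta_Y$ and $\beta'=-\log|t|\cdot\kappa-\delta$. By \eqref{eq:vanish}, only the partition with one block survives. Since $\phi^S(0)=1$, we get
\[
\langle\phi,w(-\log|t|\cdot\kappa-\delta)\rangle=\int_{\oc(F_S)}f_S(Y)\,w(-\delta_Y)\,dY.
\]
This gives the exact homogeneity and, for $t=1$ and any admissible $S$, the first formula.

Finally, integrate both identities \eqref{eq:rec} against $f_S$, with $I=R$ and $\beta=-\delta_Y$. By \eqref{eq:vanish},
\[
s^{-r}\int f_S(Y)\,e^{s\delta_Y(R)}dY=\int f_S(Y)\,\Theta_R(-\delta_Y)\,dY+\frac1s\int f_S(Y)\,w(-\delta_Y)\,dY
\]
as Laurent series in $s$. The second formula now follows from lemma \ref{lem:orthant}. \qed

\section{The unipotent contribution}

\subsection{Algebraic situation}

\para We return to the algebra $A\supset E$ of the introduction. Let $\theta$ be the conjugation by a nonzero element of $E$ of trace zero. Its $+1$-eigenspace in $A$ is the centralizer $M_n(D)$ of $E$, and its $-1$-eigenspace is $\sgo$. The map $\varrho(g)=g\theta(g)^{-1}$ identifies $G/H$ with a smooth closed subvariety $\xc$ of $A$. The exponential is an $H$-equivariant isomorphism from $\nc$ onto the variety of unipotent elements of $\xc$.

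\para By the Skolem-Noether theorem, $\sgo$ contains an invertible element $j$, and $\sgo=M_n(D)j$. Any two systems of $n\times n$ matrix units in $M_n(D)$ are conjugate. So we may assume that $j$ commutes with the standard one. Conjugation by $j$ then acts on each entry by an automorphism $\sigma$ of $D$. Sending $Yj$ to the map $x\mapsto Y\sigma(x)$ is $H$-equivariant and preserves nilpotency. We are thus in the situation of section \ref{sec:inf}.

\subsection{Main results}

\para Following \cite{C19}, we call $\Phi\in C_c^\infty(\xc(\AAA))$ \emph{very cuspidal} if $\Phi(\varrho(g))=\int_{H(\AAA)}\varphi(gh)\,dh$ for a function $\varphi=\varphi_v\otimes\varphi^v\in C_c^\infty(G(\AAA))$ with the following property at one place $v$. For all $x,y\in G(F_v)$, and for the unipotent radical $N'$ of any proper parabolic subgroup of $G$, we have $\int_{N'(F_v)}\varphi_v(xuy)\,du=0$.

\begin{theorem}\label{thm:group}
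Let $\Phi\in C_c^\infty(\xc(\AAA))$. There is $f\in C_c^\infty(\sgo(\AAA))$ such that $f=\Phi\circ\exp$ on $\nc(\AAA)$. For every orbit $\oc$ and every $t\in\AAA^\times$, as $T\to\infty$,
\[
\int_{[H]^1}F^H(h,T)\sum_{X\in\oc}\Phi(h^{-1}\exp(t^{-1}X)h)\,dh=J_\oc^T(f_t)+o(1).
\]
If $\Phi$ is very cuspidal, then $f$ is weakly cuspidal. All assertions of theorem \ref{thm:intro} hold, with $J^t_\oc(\Phi)=J_\oc(f_t)$, for every $S$ admissible for $f$ outside which $\Phi$ is the characteristic function of the integral points.
\end{theorem}

\begin{proof}
Extend $\Phi$ to a function $\tilde\Phi\in C_c^\infty(A\otimes_F\AAA)$. Choose $\psi\in C_c^\infty(\sgo(\AAA))$ equal to $1$ on the compact set of the $Y\in\nc(\AAA)$ such that $\exp(Y)$ is in the support of $\Phi$. Then
\[
f(Y)=\psi(Y)\,\tilde\Phi\Big(\sum_{k\leq\dim_FA}Y^k/k!\Big)
\]
has the required property. The asymptotic formula is theorem \ref{thm:cv} for $f_t$.

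For weak cuspidality we repeat the argument of \cite[section 3]{C19}. Let $P=MN\neq H$. The sum of $\sgo_N$ and the Lie algebra of $N$ is the Lie algebra of the unipotent radical $N'$ of a proper $\theta$-stable parabolic subgroup of $G$. Let $X\in\sgo_M(F_v)$ be nilpotent. The map $u\mapsto\log\varrho(\exp(X/2)u)$ is an isomorphism of affine spaces from $N'/N$ onto $X+\sgo_N$, so its Jacobian is constant. For $x\in H(F_v)$, the integral of $\Phi_v(x\exp(X+Y)x^{-1})$ over $Y\in\sgo_N(F_v)$ is therefore a multiple of
\[
\int_{N(F_v)\back H(F_v)}\int_{N'(F_v)}\varphi_v(x\exp(X/2)uh)\,du\,dh=0.
\]
So $f$ is weakly cuspidal.

Assertion 1 of theorem \ref{thm:intro} follows from the asymptotic formula, since there are finitely many orbits. Assertion 2 is theorem \ref{thm:fine} at $T=0$. Assertions 3 and 4 are theorem \ref{thm:homog}.
\end{proof}

\para[Proof of corollary \ref{cor:intro}.] The zero orbit contributes $\vol([H]^1)\Phi(1)$ for every $t$. By assertion 3 of theorem \ref{thm:intro}, each other orbit contributes $O(|t|^{\dim(\oc)/2}|\log|t||^{r-1})$, which tends to $0$ with $|t|$. \qed

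\end{document}
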